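\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}
\title[Convergence to equilibrium in exchange-driven growth]
{Short Proofs of Convergence to Equilibrium in Exchange-Driven Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exchange-driven growth (EDG) describes clusters that pass single monomers to
one another at a rate $K(j,k)$. We give short proofs of the theorems of
Esent\"urk and Vel\'azquez on its large time behavior, under weaker hypotheses.
For product kernels, solutions converge strongly up to a critical mass, and
weakly to the critical equilibrium above it. One explicit bound on the tails
selects the limit, and no invariance principle is needed. Without detailed
balance, convergence is exponential if the kernel is suitably monotone or if
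the mass is small. The monotone case reduces to one summation by parts and one
sign observation. Neither of the last two results needs a separable kernel.
\end{abstract}
\maketitle

\section{Introduction}

In exchange-driven growth (EDG) \cite{BK}, a cluster of size $j$ hands one
monomer to a cluster of size $k$ at a rate $K(j,k)\ge0$. Empty sites count as
clusters of size $0$, and $K(0,k)=0$. The fraction $c_j(t)$ of clusters of size
$j\ge0$ satisfies
\begin{equation}\label{edg}
\dot c_j=J_{j-1}-J_j,\qquad J_j=\lambda_jc_j-\mu_{j+1}c_{j+1},\qquad J_{-1}=0,
\end{equation}
where
\[
\lambda_k(c)=\sum_jK(j,k)c_j,\qquad \mu_j(c)=\sum_kK(j,k)c_k .
\]
The volume $\sum c_j$ and the mass $\rho=\sum jc_j$ are conserved. After
rescaling $c$ and $t$, the volume is $1$.

Well-posedness was established by Esent\"urk \cite{E} and Schlichting
\cite{Sch}. Esent\"urk and Vel\'azquez \cite{EV} determined the large time
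behavior for the kernels
\[
(I)\quad K(j,k)=b_ja_k,\qquad\qquad
(II)\quad K(j,k)=ja_k+b_j+\varepsilon\beta_j\alpha_k .
\]
For type $I$ they proved weak and strong convergence to equilibrium
\cite[Theorems 7--9]{EV}. For type $II$, where detailed balance is not assumed,
they proved exponential convergence under a monotonicity condition
\cite[Theorem 10]{EV} and for small mass \cite[Theorem 11]{EV}. These three
results are contained in Theorems \ref{T1}, \ref{T2} and \ref{T3} below. The
only fact about EDG that we quote is the existence of solutions.

For type $I$, the proofs in \cite{EV} and \cite{Sch} follow the treatment of the
Becker--D\"oring equations in \cite{BCP}. They construct a semigroup, apply the
invariance principle to a weakly continuous entropy, and then prove compactness
of orbits. We use the entropy only to show that limit points are equilibria.
When a phase transition is possible, it is enough for this that the entropy is
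bounded. The rest follows from one estimate, which says that below saturation no
mass escapes to infinity. It gives both the uniqueness of the limit point and
the value of its mass.

For type $II$, each contraction in \cite{EV} is obtained by estimating ten
terms, and the equilibrium is then constructed from moment bounds and the decay
of $\dot c$. We leave the kernel unexpanded. In the monotone case all terms then
have a sign for the same reason, and no higher moment appears. For small mass,
the leading terms combine into one sum with a sign. In both cases the
equilibrium is the limit of a Cauchy curve.

Several ideas come from earlier work. The entropy, the two contracting
distances, and the comparison of a solution with its time translates are those
of \cite{EV}. The small mass contraction goes back to Fournier and Mischler
\cite{FM}, and our sign argument for it is a form of Doeblin's. Lemma
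\ref{L-tail} is an explicit version of the maximum principle for tails of
\cite{BC,LM,CEL}, which is used for EDG in \cite{Sch}. The monotonicity in
Theorem \ref{T2} is a quantitative form of the attractiveness condition for
misanthrope processes \cite{CT}. The principle that a conservative,
order-preserving evolution is nonexpansive in $\ell^1$ is due to Crandall and
Tartar \cite{CrT}. Thai \cite{Th} obtained a contraction in the same distance,
by coupling, for birth--death chains interacting through their mean. Finally,
\cite{Sch} also treats non-product kernels with detailed balance, which
Theorem \ref{T1} does not cover.

Section 2 fixes the setting and proves the tail bound. Section 3 deals with
type $I$ and Section 4 with type $II$. Section 4.1 can be read directly after
facts (a)--(c) of Section 2.

\section{Fundamentals}

We assume throughout that $\rho>0$ and
\begin{equation}\label{growth}
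0\le K(j,k)\le Lj(k+1)\qquad(j,k\ge0).
\end{equation}
This holds in all the convergence theorems of \cite{EV}. Let $P_\rho$ be the set
of probability sequences $(c_j)_{j\ge0}$ of mass $\rho$. \emph{Weak} convergence
means convergence of each component. \emph{Strong} convergence means convergence
in $\|x\|=\sum_{j\ge1}j|x_j|$. We write $C_j=\sum_{k\ge j}c_k$ for the tails, so
that $C_0=1$, $\sum_{j\ge1}C_j=\rho$ and $C_j\le\rho/j$.

A \emph{solution} is a curve $c:[0,\infty)\to P_\rho$ with continuous components
that satisfies \eqref{edg} in integrated form. Under \eqref{growth} there is a
solution for every initial value in $P_\rho$ \cite[Section 2]{Sch}. Uniqueness
will not be used. An \emph{equilibrium} is a sequence with $J_j=0$ for all $j$.
We need three elementary facts.

\smallskip
(a) A weakly convergent sequence in $P_\rho$ whose limit lies in $P_\rho$
converges strongly. This is Scheff\'e's lemma.

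\smallskip
(b) Let $c,d\in P_\rho$ and $e=c-d$. Since $\sum e_k=0$,
\begin{equation}\label{lip}
\sum_{k\ge0}(k+1)|e_k|\le3\|e\|,\qquad
|\lambda_k(e)|\le L(k+1)\|e\|,\qquad |\mu_j(e)|\le3Lj\|e\| .
\end{equation}
Hence $c\mapsto(J_j)_{j\ge0}$ is strongly continuous from $P_\rho$ to $\ell^1$.
Also $\sum_jJ_j=0$, by Fubini's theorem. By (a), a solution and its sequence of
tails are therefore $C^1$ curves in $\ell^1$, with
\[
\dot C_j=J_{j-1}.
\]
If a solution converges strongly as $t\to\infty$, its limit is an equilibrium,
because the derivative of the bounded function $C_j$ can only converge to $0$.

\smallskip
(c) If $x$ is a $C^1$ curve in $\ell^1$, then $\sum|x_j|$ is locally Lipschitz.
At any time $t>0$ where it is differentiable,
\[
\frac d{dt}\sum_j|x_j|=\sum_js_j\dot x_j
\quad\text{for any }s_j\in\{-1,1\}\text{ with }s_jx_j(t)=|x_j(t)| .
\]
Indeed, $\sum|x_j|-\sum s_jx_j$ is nonnegative and vanishes at time $t$.

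\smallskip
The next lemma concerns periods in which large clusters tend to shrink. Put
$m_l(c)=\sum_{j=1}^lC_j$. This quantity is weakly continuous, and it increases
to the mass of $c$ as $l\to\infty$.

\begin{lemma}\label{L-tail}
Let $c$ be a solution, $0<q<1$ and $n\ge0$. Suppose that
$\lambda_{j-1}\le q\mu_j$ for all $j>n$ and $t\in[t_0,t_1]$. Then, on this
interval,
\begin{equation}\label{tail}
C_j(t)\le Y_j:=\sum_{k\ge0}c_k(t_0)\,q^{(j-\max(k,n))_+}\qquad(j\ge n).
\end{equation}
In particular, for $l>2n$,
\begin{equation}\label{noescape}
m_l(c(t_1))\ge m_l(c(t_0))-\delta_l,\qquad
\delta_l:=\frac{q^{l/2}+2\rho/l}{1-q}.
\end{equation}
\end{lemma}

\begin{proof}
We have $Y_n=1$ and $Y_j\ge C_j(t_0)$. The differences $y_j=Y_j-Y_{j+1}$ are
mixtures of shifted geometric laws, so $y_j\ge qy_{j-1}$ for $j>n$. If
\eqref{tail} fails, then for some $\delta>0$ the function
$C_j(t)-Y_j-\delta(t-t_0)$ has a positive supremum over $j\ge n$ and
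$t\in[t_0,t_1]$. The supremum is attained, since $C_j\le\rho/j$, and necessarily
at some $j>n$ and $t>t_0$. At that point $\dot C_j\ge\delta$, and comparison
with $j\pm1$ gives $c_{j-1}\le y_{j-1}$ and $c_j\ge y_j$. This is impossible,
because then
\[
\dot C_j=\lambda_{j-1}c_{j-1}-\mu_jc_j\le\mu_j(qy_{j-1}-y_j)\le0 .
\]

Summing \eqref{tail} over $j>l$ gives
\[
\rho-m_l(c(t_1))\le\sum_kc_k(t_0)
\Big[(k-l)_++\frac{q^{(l-\max(k,n))_+}}{1-q}\Big].
\]
The first term in the bracket contributes $\rho-m_l(c(t_0))$. The second
contributes at most $\delta_l$, as one sees by splitting the sum at $k=l/2$.
\end{proof}

\section{Convergence to equilibrium with detailed balance}

In this section $K(j,k)=b_ja_k$, where $b_0=0$, all other coefficients are
positive, and
\begin{equation}\label{HI}
a_j,\,b_j=o(j),\qquad \lim_{j\to\infty}\frac{b_{j+1}}{a_j}=z_s\in(0,\infty].
\end{equation}

\subsection{Equilibria}

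With $A=\sum a_jc_j$, $B=\sum b_jc_j$ and $z=B/A$, we have
\[
\lambda_j=Ba_j,\qquad\mu_j=Ab_j,\qquad J_j=A\,(za_jc_j-b_{j+1}c_{j+1}).
\]
Thus $c$ is an equilibrium exactly when $c=\omega(z(c))$, where
\[
\omega_j(u)=\frac{Q_ju^j}{\sum_kQ_ku^k},\qquad
Q_j=\prod_{k=1}^j\frac{a_{k-1}}{b_k}.
\]
The values $u\ge0$ with $\sum jQ_ju^j<\infty$ form an interval $I$, and
$[0,z_s)\subset I\subset[0,z_s]$. For $u\in I$, the sequence $\omega(u)$ is an
equilibrium with $z=u$. Its mass $F(u)$ is strictly increasing in $u$, since
$\omega_j(u)/\omega_j(w)$ is nonincreasing and nonconstant in $j$ when $u<w$.
The \emph{critical mass} is $\rho_s=\sup_IF$. There is at most one equilibrium
of each mass, and there is none above $\rho_s$.

\subsection{Entropy and asymptotic behavior}

The set $\bar P_\rho$ of probability sequences of mass at most $\rho$ is compact
and metrizable for weak convergence. Since $a_j,b_j=o(j)$, the functions $A$ and
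$B$ are continuous on it. Hence $A$ is bounded below by a positive constant, $z$
and each $J_j$ are continuous, and
\begin{equation}\label{Jtail}
\sum_{j\ge N}|J_j|\to0\quad\text{as }N\to\infty,
\text{ uniformly on }\bar P_\rho .
\end{equation}

Fix a solution $c$. Write $z(t)=z(c(t))$, and let $\Omega\subset\bar P_\rho$ be
the compact set of weak limit points of $c(t)$ as $t\to\infty$. Constants
denoted by $M$ do not depend on $t$, $j$ or $N$. We work with the finite sums
\[
V_N(c)=\sum_{j=0}^Nc_j(\ell_j-1),\qquad \ell_j=\ln\frac{c_j}{Q_j}.
\]

\begin{lemma}\label{L-ent}
There is $\theta>0$ such that, for all $t>0$ and $N\ge1$,
\begin{equation}\label{ent}
\dot V_N+\theta\sum_{j<N}J_j^2\le R_N:=-J_N\ell_N-\ln z\sum_{j\ge N}J_j .
\end{equation}
\end{lemma}

\begin{proof}
If $c_j(t)=0$ for some $t>0$, then $\dot c_j(t)=0$. Since $A,B>0$, the neighbors
of $c_j$ then vanish by \eqref{edg}, and so $c(t)=0$. This is impossible, so all
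the logarithms are finite.

Write $J_j=u_j-v_j$ with $u_j=Ba_jc_j$ and $v_j=Ab_{j+1}c_{j+1}$. Then
$\ell_{j+1}-\ell_j=\ln z-\ln(u_j/v_j)$. Summing by parts and using $\sum J_j=0$,
\[
\dot V_N=\sum_{j<N}J_j(\ell_{j+1}-\ell_j)-J_N\ell_N
=R_N-\sum_{j<N}(u_j-v_j)\ln\frac{u_j}{v_j}.
\]
Finally, $(u-v)\ln(u/v)\ge(u-v)^2/\max(u,v)$, and $u_j,v_j\le AB\le M$.
\end{proof}

\begin{proposition}\label{P-lim}
Every point of $\Omega$ is an equilibrium.
\end{proposition}

\begin{proof}[Proof for $z_s<\infty$]
Here $|\ln Q_j|\le Mj$. The inequality $x\ln(1/x)\le jx+e^{-j}$ gives
$\sum c_j|\ln c_j|\le\rho+2$, and therefore $|V_N|\le M$. Moreover,
\[
-J_N\ell_N\le Ba_Nc_N|\ln c_N|+|J_N\ln Q_N|\le MNr_N,\qquad
r_N:=c_N|\ln c_N|+|J_N| .
\]
Fix $T>1$. As $\sum_Nr_N\le M$, we have $N\int_1^Tr_N\,dt\to0$ along a
subsequence. Integrate \eqref{ent} over $[1,T]$, where $\ln z$ is bounded, and
let $N\to\infty$ along this subsequence. By \eqref{Jtail} we obtain
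$\int_1^TJ_j^2\,dt\le M$, with $M$ independent of $T$.

The function $t\mapsto J_j(c(t))$ is uniformly continuous, because $J_j$ is
continuous on the compact set $\bar P_\rho$ and each $\dot c_i$ is bounded. Being
square integrable, it tends to $0$.
\end{proof}

When $z_s=\infty$ the full entropy of $c(t)$ may be infinite. This possibility is
excluded in \cite{Sch} and in the proof of \cite[Theorem 8]{EV}. We handle it
with the fluctuation lemma (cf.\ \cite{HHG}): \emph{if $f$ is bounded and $C^1$,
there are $t_i\to\infty$ with $f(t_i)\to\bar f:=\limsup_{t\to\infty}f$ and
$\liminf_i\dot f(t_i)\ge0$.} Otherwise, for some $\delta>0$, we would have
$\dot f\le-\delta$ at all large times with $f>\bar f-\delta$, and $f$ would
eventually stay at or below $\bar f-\delta$.

\begin{proof}[Proof for $z_s=\infty$]
Let $w=\sup_tz(t)<\infty$. Lemma \ref{L-tail} applies on every interval $[0,t]$,
with $q=1/2$ and a fixed $n$. By \eqref{noescape}, all points of $\Omega$ have
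mass $\rho$. Hence $z>0$ on $\Omega$, and $\ln z(t)$ is bounded for large $t$.

Put $S_j=\limsup_tC_j(t)$. Since $\dot C_j\le A(wa_{j-1}c_{j-1}-b_jc_j)$, the
fluctuation lemma for $C_j$ gives
\[
b_j(S_j-S_{j+1})\le wa_{j-1}(S_{j-1}-S_j).
\]
So $S_j-S_{j+1}\le Q_jw^j$. As $S_j\to0$ and $Q_{j+1}/Q_j\to0$, it follows that
\[
\limsup_tc_j(t)\le S_j\le MQ_jw^j .
\]
The numbers $Q_j$ decay faster than any exponential, so this bound has two
consequences. First, since $|r(\ln r-1)|\le1+r^2$, the sums $V_N$ converge
uniformly on $\Omega$ to a continuous function $V$. Second, $\ln r\le r$ gives
\[
-J_N\ell_N\le Ba_NQ_N+Ab_{N+1}c_{N+1}c_N/Q_N ,
\]
and with \eqref{Jtail} we get $\limsup_tR_N\le\epsilon_N$ for some
$\epsilon_N\to0$.

Now apply the fluctuation lemma to $V_N(c(t))$ and use \eqref{ent}. This yields
$x^N\in\Omega$ that maximizes $V_N$ on $\Omega$ and satisfies
$\theta\sum_{j<N}J_j(x^N)^2\le\epsilon_N$. A limit point $x$ of $(x^N)$ is
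therefore an equilibrium that maximizes $V$ on $\Omega$. Let $y\in\Omega$. Since
$\ln(x_j/Q_j)$ is affine in $j$ and $x,y\in P_\rho$,
\[
\sum_jy_j\ln(y_j/x_j)=V(y)-V(x)\le0 .
\]
Gibbs' inequality gives $y=x$.
\end{proof}

\begin{theorem}\label{T1}
Assume \eqref{HI}. Every solution of mass $\rho$ converges weakly, as
$t\to\infty$, to the unique equilibrium of mass $\min(\rho,\rho_s)$. The
convergence is strong if and only if $\rho\le\rho_s$.
\end{theorem}

\begin{proof}
By Proposition \ref{P-lim}, if $t_i\to\infty$ and $z(t_i)\to u$, then $u\in I$
and $c(t_i)\to\omega(u)$ weakly. Also
$\lambda_{j-1}/\mu_j=za_{j-1}/b_j$. So for each $w<z_s$, the bound
\eqref{noescape} holds on every interval on which $z\le w$, with $q$ and $n$
depending only on $w$.

Suppose that $\liminf z(t)<u<w<\limsup z(t)$. Then $w<z_s$, and there are
intervals $[\tau_i,t_i]$ with $\tau_i\to\infty$ on which $z\le w$, such that
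$z(\tau_i)=w$ and $z(t_i)=u$. Letting $i\to\infty$ in \eqref{noescape} gives
\[
m_l(\omega(u))\ge m_l(\omega(w))-\delta_l .
\]
As $l\to\infty$ this becomes $F(u)\ge F(w)$, a contradiction. Hence $z(t)$ has a
limit $\zeta$, and $c(t)\to\omega(\zeta)$ weakly, with $F(\zeta)\le\rho$.

If $\zeta=z_s$, then $F(\zeta)=\rho_s$. If $\zeta<z_s$, then $z\le w<z_s$ on some
half-line $[t_0,\infty)$. Letting $t_1\to\infty$ and then $l\to\infty$ in
\eqref{noescape} gives $F(\zeta)=\rho$. In both cases
$F(\zeta)=\min(\rho,\rho_s)$. The last assertion follows from (a).
\end{proof}

\noindent\textbf{Remark.} Theorems 7 and 8 of \cite{EV} assume \eqref{HI} with
$O(j/\ln j)$ in place of $o(j)$, for $z_s<\infty$ and $z_s=\infty$ respectively.
Theorem 9 there works in the setting of Theorem 7, with additional conditions on
$b_j$, on $b_j/a_j$ and on an initial moment. Theorem \ref{T1} contains all
three. It also identifies the mass of the weak limit, which Theorem 7 only bounds
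from above.

\section{Convergence to equilibrium without detailed balance}

We return to general kernels satisfying \eqref{growth}. For two solutions $c,d$
of the same mass we write $e=c-d$, and $D_j$, $E_j=C_j-D_j$ for the tails of $d$
and $e$.

\subsection{Exponentially fast weak convergence}

\begin{theorem}\label{T2}
Suppose there are constants $\kappa>\nu\ge0$ such that, for $i\ge1$ and
$j,k\ge0$,
\begin{equation}\label{mono}
K(i,k)-K(i-1,k)\ge\kappa,\qquad K(j,i)-K(j,i-1)\le\nu .
\end{equation}
Then $P_\rho$ contains exactly one equilibrium $c^e$. Every solution of mass
$\rho$ converges strongly to it, and
\[
\sum_{j\ge0}|c_j(t)-c_j^e|\le4\rho\,e^{-(\kappa-\nu)t}.
\]
\end{theorem}

Consider a type $II$ kernel with $b_0=\beta_0=0$, with $a_k\ge\tilde a>0$
nonincreasing, $b_j$ nondecreasing, and $|\alpha_k|,|\beta_j|\le M$. It satisfies
\eqref{mono} with $\kappa=\tilde a-2\varepsilon M^2$ and $\nu=2\varepsilon M^2$.
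So Theorem \ref{T2} gives \cite[Theorem 10]{EV}, with the rate
$\tilde a-4\varepsilon M^2$ in place of $\tilde a-8\varepsilon M^2$.

\begin{lemma}\label{L-W}
Under \eqref{mono}, the distance $W=\sum_{j\ge1}|E_j|$ between two solutions of
mass $\rho$ satisfies
\[
W(t)\le W(0)e^{-(\kappa-\nu)t}\le2\rho\,e^{-(\kappa-\nu)t}.
\]
\end{lemma}

\begin{proof}
Fix a time at which $W$ is differentiable, and choose $s_i\in\{-1,1\}$, $i\ge0$,
with $s_iE_i=|E_i|$. Equality of the masses means $\sum_{i\ge1}E_i=0$. Hence, for
every index $l$,
\begin{equation}\label{sign}
(s_i-s_l)E_i\ge0,\qquad \sum_{i\ge1}(s_i-s_l)E_i=W .
\end{equation}
Put $\Phi(j,k)=K(j,k)(s_{k+1}-s_j)$, so that
$\sum_{j\ge1}s_jJ_{j-1}(c)=\sum_{j,k}\Phi(j,k)c_jc_k$. By (c) and the identity
$c_jc_k-d_jd_k=e_jc_k+d_je_k$,
\begin{equation}\label{Wdot}
\dot W=\sum_kc_k\sum_i\Phi(i,k)e_i+\sum_jd_j\sum_i\Phi(j,i)e_i .
\end{equation}
Since $E_0=0$ and $iE_i\to0$, we have
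$\sum_{i\ge0}f_ie_i=\sum_{i\ge1}(f_i-f_{i-1})E_i$ whenever $f_i=O(i)$. For the
two inner sums in \eqref{Wdot}, the differences are
\begin{align*}
\Phi(i,k)-\Phi(i-1,k)&=-[K(i,k)-K(i-1,k)](s_i-s_{k+1})-K(i-1,k)(s_i-s_{i-1}),\\
\Phi(j,i)-\Phi(j,i-1)&=[K(j,i)-K(j,i-1)](s_i-s_j)-K(j,i)(s_i-s_{i+1}).
\end{align*}
Multiply by $E_i$ and sum over $i$. By \eqref{sign}, the last term of each line
contributes at most $0$. By \eqref{mono} and \eqref{sign}, the first terms
contribute at most $-\kappa W$ and $\nu W$ respectively. As $c$ and $d$ are
probability sequences, $\dot W\le-(\kappa-\nu)W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Lemma \ref{L-W} to a solution $c$ and its translates $c(\cdot+\tau)$,
$\tau\ge0$. It shows that $(C_j(t))_{j\ge1}$ is Cauchy in $\ell^1$ as
$t\to\infty$. The limit is the sequence of tails of some $c^e\in P_\rho$. By (a)
the convergence $c(t)\to c^e$ is strong, and by (b) $c^e$ is an equilibrium. Now
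apply Lemma \ref{L-W} to any solution of mass $\rho$ and to $d\equiv c^e$. Since
$\sum_{j\ge0}|e_j|\le2W$, this gives the estimate, and with it the uniqueness of
$c^e$.
\end{proof}

\subsection{Exponentially fast strong convergence}

\begin{theorem}\label{T3}
Suppose that $K(j,0)\ge\kappa j$ for all $j$, with $\kappa>0$, and that
$\rho\le\kappa^2/(300L^2)$. Then $P_\rho$ contains exactly one equilibrium $c^e$,
and every solution of mass $\rho$ satisfies
\[
\sum_{j\ge1}j\,|c_j(t)-c^e_j|\le2\rho\,e^{-\kappa t/2}.
\]
\end{theorem}

A type $II$ kernel whose coefficients are nonnegative and $O(j)$, with
$a_k\ge\tilde a>0$, satisfies \eqref{growth} and $K(j,0)\ge\tilde aj$. So Theorem
\ref{T3} contains \cite[Theorem 11]{EV}, and $\varepsilon$ need not be small.

\begin{lemma}\label{L-N}
Suppose that $K(j,0)\ge\kappa j$. Let $c,d$ be solutions of mass $\rho$ with
$\sum j^2d_j(t)\le\sigma$ for all $t$. Then
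$\|e(t)\|\le2\rho\,e^{-(\kappa-17L\sigma)t}$.
\end{lemma}

\begin{proof}
Let $n\ge1$ and $N_n=\sum_j\min(j,n)|e_j|$. Fix a time at which $N_n$ is
differentiable, choose $s_j\in\{-1,1\}$ with $s_je_j=|e_j|$, and put
$g_j=\min(j,n)s_j$. By (c) and summation by parts,
\[
\dot N_n=\sum_{k\ge0}(g_{k+1}-g_k)\big[\lambda_k(c)e_k+\lambda_k(e)d_k\big]
+\sum_{j\ge1}(g_{j-1}-g_j)\big[\mu_j(c)e_j+\mu_j(e)d_j\big].
\]
We have $g_1-g_0=s_1$ and
\[
(g_{k+1}-g_k)e_k\le|e_k|,\qquad
(g_{j-1}-g_j)e_j\le-|e_j|\mathbf 1_{j\le n},\qquad |g_j-g_{j-1}|\le2j-1 .
\]
Using \eqref{lip}, $\lambda_k(c)\le L\rho(k+1)$ and $\mu_j(c)\ge c_0K(j,0)$, we
bound the four sums in order:
\[
\dot N_n\le3L\rho\|e\|+\big(s_1d_0\lambda_0(e)+6L\sigma\|e\|\big)
-c_0\sum_{j\le n}K(j,0)|e_j|+6L\sigma\|e\| .
\]
Since $c_0,d_0\ge1-\rho$, replacing both by $1$ costs at most $2L\rho\|e\|$. As
$\rho\le\sigma$, we obtain
\[
\dot N_n\le-\sum_{j\ge1}K(j,0)\big(|e_j|-s_1e_j\big)+17L\sigma\|e\|
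+L\sum_{j>n}j|e_j| .
\]
Each term $|e_j|-s_1e_j$ is nonnegative, and $\sum je_j=0$. Therefore
\[
\sum_{j\ge1}K(j,0)\big(|e_j|-s_1e_j\big)
\ge\kappa\sum_{j\ge1}j\big(|e_j|-s_1e_j\big)=\kappa\|e\| .
\]
Integrate over any $[t_0,t_1]$ and let $n\to\infty$. By dominated convergence,
\[
\|e(t_1)\|\le\|e(t_0)\|-(\kappa-17L\sigma)\int_{t_0}^{t_1}\|e\|\,dt .
\]
Since $\|e\|$ is continuous and $\|e(0)\|\le2\rho$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Note that $\kappa\le L$, so $q:=2L\rho/\kappa$ satisfies $\rho\le q\le1/150$. Let
$d$ be a solution with $d(0)=(1-\rho,\rho,0,0,\dots)$. For all $j\ge1$,
\[
\lambda_{j-1}(d)\le L\rho j,\qquad \mu_j(d)\ge(1-\rho)\kappa j\ge\kappa j/2 .
\]
So \eqref{tail} holds with $n=0$ and gives
$D_j(t)\le q^j+\rho q^{j-1}\le2q^j$ for $j\ge1$. Hence
\[
\sum_jj^2d_j=\sum_{j\ge1}(2j-1)D_j\le\frac{2q(1+q)}{(1-q)^2}\le4q=:\sigma,
\qquad 17L\sigma=\frac{136L^2\rho}{\kappa}\le\frac\kappa2 .
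\]
Lemma \ref{L-N}, applied to $d$ and its translates, shows that $d(t)$ is strongly
Cauchy. Its limit $c^e\in P_\rho$ is an equilibrium by (b), and
$\sum j^2c_j^e\le\sigma$ by Fatou's lemma. Applying Lemma \ref{L-N} to an
arbitrary solution and to $c^e$ gives the estimate and the uniqueness of $c^e$.
\end{proof}

\section{Conclusion}

The convergence theorems of \cite{EV} follow from the tail bound \eqref{tail},
the entropy inequality \eqref{ent}, and two sign arguments that exploit the
equality of masses. No higher moment or finite entropy of the initial data is
needed.

It is conjectured in \cite{EV} that the exponential estimate holds whenever $K$
is nondecreasing in its first variable and nonincreasing in its second. Theorem
\ref{T2} with $\nu=0$ proves this when the increase in the first variable is
uniform. Some extra condition is necessary if the rate is to be independent of
the initial value. To see this, take $K(j,k)=\mathbf 1_{j\ge1}$, and start with a
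fraction $\rho/n$ of clusters of size $n>\rho$, all other sites being empty. Then
$\dot C_1\le\lambda_0=C_1$, so $C_1(t)\le\rho e^t/n$, whereas
$C_1=\rho/(1+\rho)$ at equilibrium. Hence no bound $4\rho e^{-\gamma t}$ with
$\gamma>0$ holds for all $n$.

\end{document}
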